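\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title[Breakdown of self-similar dynamics for mKdV]{Self-similar dynamics and its breakdown for large solutions of the focusing modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q53 (primary), 35C06, 35B40, 37K15}

\begin{document}

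\begin{abstract}
We describe the dispersive part of large solutions of the focusing modified Korteweg-de Vries equation as $t\to+\infty$. No genericity is assumed: the results cover all exponentially decaying Schwartz data. The dispersive part is asymptotically self-similar if and only if $\int u_0\notin\frac\pi2+\pi\Z$. On the exceptional hyperplanes the decay rate $t^{-1/3}$ fails. It is replaced by $(\nu\log t/6t)^{1/3}$ for an integer $\nu\ge1$, and the solution becomes a universal modulated cnoidal wave. The front of this wave contains more and more solitons, even when the Lax operator has no eigenvalue.
\end{abstract}

\maketitle

\section{Introduction}

We study how large solutions of the focusing modified Korteweg-de Vries equation disperse:
\begin{equation}\label{mkdv}\tag{mKdV}
\partial_t u+\partial_x^3u+2\partial_x(u^3)=0,\qquad u(0)=u_0,\qquad u:\R_t\times\R_x\to\R.
\end{equation}
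The equation and its conserved quantity
\[ c:=\int_\R u_0\,dx \]
are invariant under the scaling $u\mapsto \mu u(\mu^3t,\mu x)$. The self-similar solutions which decay rapidly on the right are
\begin{equation}\label{eq:PII}
(3t)^{-1/3}V_k\big((3t)^{-1/3}x\big),\qquad V_k''+2V_k^3=sV_k,\qquad V_k(s)\sim k\Ai(s)\ \text{ as } s\to+\infty,
\end{equation}
where $k\in\R$ and $\Ai$ is the usual Airy function. These solutions also have a geometric meaning. The function $2u$ is the curvature of a plane curve moving by the flow of Goldstein and Petrich \cite{GP92}, and \eqref{eq:PII} describes the evolution of a corner \cite{PV07}.

Self-similar solutions govern small solutions for large times. This was shown by Hayashi and Naumkin \cite{HN99,HN01}, and then by Germain, Pusateri and Rousset \cite{GPR16} and Harrop-Griffiths \cite{HG16}. Correia, Côte and Vega \cite{CCV} proved it in a critical space which contains the small self-similar solutions themselves.

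For large data, the known results rest on inverse scattering. Deift and Zhou \cite{DZ93} treated the defocusing equation. For \eqref{mkdv}, Chen and Liu \cite{CL21} obtained a decomposition into solitons, breathers and a dispersive part, which is self-similar for $|x|\lesssim t^{1/3}$. They assume that the data are generic in the sense of \cite{BC84}: the eigenvalues are simple and there is no spectral singularity.

This picture cannot be expected to hold for all data. A soliton has integral $\pm\pi$, a breather has integral $0$, and $\int V_k=\arctan k$ (see \cite{BBDI09}). No sum of such objects has integral in $\frac\pi2+\pi\Z$. We call the data with $c\in\frac\pi2+\pi\Z$ \emph{resonant}. They form hyperplanes which are thresholds for the creation of a soliton, and the basic example is $u_0=\frac12\sech x$. Geometrically, they are the curves whose two ends point in opposite directions. To our knowledge, their long time behavior has not been determined.

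The purpose of this paper is to show that resonance is the only obstruction to self-similarity for localized data, and to find the dynamics which takes its place.

\section{Main results}

\subsection{Notations and spectral setting}

Throughout, $u_0$ is a real Schwartz function and $u$ is the global Schwartz solution of \eqref{mkdv} (see \cite{Kato83}). We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, $e_1,e_2$ for the canonical basis of $\C^2$, and $|\cdot|$ for the Euclidean and operator norms. The upper half-plane is $\C_+$, and $\jap{\xi}=(1+\xi^2)^{1/2}$. Implicit constants may depend on $u_0$, and $t$ is always large.

For $\lambda\in\overline{\C_+}$, the Zakharov-Shabat system
\begin{equation}\label{eq:ZS}
\partial_x\psi=U\psi,\qquad U=-i\lambda\sigma_3+iu\sigma_2,
\end{equation}
has solutions $m_-e^{-i\lambda x}$ and $m_+e^{i\lambda x}$ with $m_-\to e_1$ as $x\to-\infty$ and $m_+\to e_2$ as $x\to+\infty$. The function $a(\lambda)=\det(m_-,m_+)$ does not depend on $(t,x)$. It is holomorphic in $\C_+$, smooth on $\overline{\C_+}$, and tends to $1$ at infinity. Moreover
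\[ a(-\bar\lambda)=\overline{a(\lambda)},\qquad a(0)=\cos c. \]
Our only assumption is
\begin{equation}\label{F}\tag{F}
a\text{ has no real zero of infinite order.}
\end{equation}
It holds whenever $|u_0(x)|\lesssim e^{-\delta|x|}$ for some $\delta>0$, because $a$ is then holomorphic near $\R$. It allows multiple eigenvalues, spectral singularities, and any coincidence between velocities.

Under \eqref{F}, $a$ has finitely many zeros in $\overline{\C_+}$. The zeros $\lambda_j\in\C_+$ are the eigenvalues. We denote by $\nu_j$ their orders and by $v_j=4(\Im\lambda_j)^2-12(\Re\lambda_j)^2$ the velocities of the corresponding solitons and breathers. We observe the solution away from these, on
\[ \Omega_t=\{x\in\R:\ |x-v_jt|\ge C_0\log t\ \text{ for all } j\},\qquad C_0=\max_j\frac{\nu_j}{\Im\lambda_j}. \]
If there is no eigenvalue, then $\Omega_t=\R$.

Define the integer $\nu\ge0$ and the number $\alpha\in\R\setminus\{0\}$ by
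\[ a(i\eta)\sim\alpha\eta^\nu\quad\text{as }\eta\to0^+. \]
The datum is resonant exactly when $\nu\ge1$. We use the scales
\begin{equation}\label{eq:scales}
\e=\e(t)=\begin{cases}(3t)^{-1/3}&\text{if }\nu=0,\\[1mm] \Big(\dfrac{\nu\log t}{6t}\Big)^{1/3}&\text{if }\nu\ge1,\end{cases}
\qquad s=\frac{x}{3t\e^2},\qquad N=\frac32t\e^3.
\end{equation}
Thus $N=\frac12$ if $\nu=0$, and $N=\frac\nu4\log t$ if $\nu\ge1$.

It remains to define the resonant profile. For $s\in\R$ and $E\ge0$, let
\begin{equation}\label{eq:J}
J(s,E)=\int_0^\infty\Big(\sqrt{(\eta^2-s)^2+4E}-(\eta^2-s)\Big)\,d\eta.
\end{equation}
This function is continuous, and it increases from $J(s,0)=\frac43\max(s,0)^{3/2}$ to $+\infty$ as $E$ goes from $0$ to $+\infty$. For $s<1$, let $E(s)>0$ be the solution of
\[ J(s,E(s))=\tfrac43, \]
and set $E(s)=0$ for $s\ge1$. For $s<1$ we define the cnoidal wave
\[ \Theta_s(y)=A\cn\Big(\sqrt D\,y;\frac{A}{\sqrt D}\Big),\qquad D=\sqrt{s^2+4E(s)},\qquad A=A(s)=\sqrt{\frac{s+D}2}, \]
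where the second argument of $\cn$ is the modulus. Up to translations, $\Theta_s$ is the only solution of $\varphi''+2\varphi^3=s\varphi$ with $(\varphi')^2+\varphi^4-s\varphi^2=E(s)$.

\subsection{Main results}

Off resonance, the dispersive part is always self-similar.

\begin{thm}\label{th1}
Assume \eqref{F} and $c\notin\frac\pi2+\pi\Z$. Then, as $t\to+\infty$,
\[ \sup_{x\in\Omega_t}\Big|u(t,x)-(3t)^{-1/3}V_{\tan c}\big((3t)^{-1/3}x\big)\Big|=o(t^{-1/3}). \]
\end{thm}

Our main result describes the resonant case.

\begin{thm}\label{th2}
Assume \eqref{F} and $c\in\frac\pi2+\pi\Z$. The following holds as $t\to+\infty$.

\emph{(1) Decay rate.}
\[ \sup_{x\in\Omega_t}|u(t,x)|=(1+o(1))\Big(\frac{\nu\log t}{6t}\Big)^{1/3}. \]

\emph{(2) Profile.} Let $L>0$. Uniformly for $s=x/(3t\e^2)$ in a compact subset of $(-\infty,1)$,
\[ \inf_{y_0\in\R}\ \sup_{|y|\le L,\ x+y/\e\in\Omega_t}\Big|\frac1\e u\Big(t,x+\frac y\e\Big)-\Theta_s(y-y_0)\Big|\to0. \]

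\emph{(3) Front.} Let $\kappa=\sgn(\alpha\sin c)$ and
\[ x_*(t)=\frac1\e\Big(\frac\nu6\log t+\nu\log\frac2\e-\log\big(|\alpha|\sqrt{8\pi\nu\log t}\big)\Big)\sim 3t\e^2. \]
For every $L>0$,
\[ \sup_{x\in\Omega_t,\ x\ge x_*(t)-L/\e}\big|u(t,x)-\kappa\,\e\sech\big(\e(x-x_*(t))\big)\big|=o(\e). \]
\end{thm}

The amplitude, the wavelength and the extent of the wave depend on the datum only through the integer $\nu$. Taking $s=0$ in (2), we see that $t^{1/3}u(t,t^{1/3}\cdot)$ is unbounded on every interval as $t\to+\infty$, so there is no self-similar region at all. Behind the leading soliton in (3), there are arbitrarily many others.

\begin{cor}\label{cor:train}
Under the assumptions of Theorem \ref{th2}, for every $n\ge1$ there exist $x_1(t)>\dots>x_n(t)$, all equivalent to $3t\e^2$, such that $\e(x_j-x_{j+1})\to+\infty$ and
\[ \e^{-1}u(t,x_j(t)+y/\e)\to(-1)^j\sech y\quad\text{locally uniformly in }y. \]
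\end{cor}

For nonnegative data up to the first threshold, the statements involve no spectral quantity.

\begin{cor}\label{cor:pos}
Let $u_0\ge0$ be a Schwartz function with $c\le\frac\pi2$. Then \eqref{F} holds and there is no eigenvalue. If $c<\frac\pi2$, Theorem \ref{th1} holds with $\Omega_t=\R$. If $c=\frac\pi2$, Theorem \ref{th2} holds with $\Omega_t=\R$, $\nu=1$ and $\alpha=\int_\R\sin\big(2\int_{-\infty}^xu_0\big)dx$. In particular,
\[ \|u(t)\|_{L^\infty}\sim\Big(\frac{\log t}{6t}\Big)^{1/3}. \]
\end{cor}

Here $\alpha$ is the distance between the two asymptotes of the initial curve. For $u_0=\frac12\sech x$, one finds $\alpha=\pi$.

\subsection{Outline of the proofs, comments and complementary results}

The small data theory of \cite{HN01,CCV} relies on the scaling operator
\[ \mathcal Iu=xu-3t(\partial_x^2u+2u^3), \]
which vanishes on the solutions \eqref{eq:PII}. It is controlled there by an energy estimate, whose loss is a power of $t$ growing with the size of the solution. We use its spectral counterpart instead. This is a matrix $\cA$, essentially the logarithmic derivative in $\lambda$ of the Jost solutions. On the real axis, the Hermitian part of $\cA$ evolves by unitary conjugation, so its size is conserved. It follows that $\cA$ stays close to a quadratic polynomial whose coefficients are $u$ and $\partial_xu$ (Section \ref{sec:4}).

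This gives decay estimates (Section \ref{sec:5}) and an ordinary differential equation for the rescaled limits of $u$, from which Theorem \ref{th1} follows (Section \ref{sec:6}). At resonance the limit equation is autonomous, and the difficulty is to find its energy. We do so in Section \ref{sec:7} by computing the exponential growth of the Jost solutions in two ways: from the equation in $\lambda$, and from the smallness of $a$. No Riemann-Hilbert parametrix is needed.

Let us indicate the origin of these ideas. For exact self-similar solutions, the equation in $\lambda$ is the one of Flaschka and Newell \cite{FN80}. The use of isomonodromy in long time asymptotics goes back to Its \cite{Its81}. The condition $J=\frac43$ is of the same type as the Boutroux conditions in Painlevé asymptotics \cite{FIKN06}. Passing to subharmonic limits of $\frac1N\log|\cdot|$ is a method of Eremenko and Sodin \cite{ES92}.

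The closest known phenomenon is the collisionless shock region of the KdV equation, found by Ablowitz and Segur \cite{AS77} and analyzed by Deift, Venakides and Zhou \cite{DVZ94}. Kamvissis \cite{Kam96} studied the effect of real spectral singularities for the focusing Schrödinger equation. Trains of solitons which do not come from eigenvalues were discovered by Khruslov \cite{Kh76} for step-like data.

For generic data, Theorem \ref{th1} is contained in \cite{CL21}, with error bounds and under weaker regularity assumptions. What is new in it is the removal of genericity. We do not obtain rates of convergence, and we do not determine the phase $y_0$ in Theorem \ref{th2}(2).

There are Schwartz data for which \eqref{F} fails \cite{Zh89}. The breakdown of self-similar decay does not depend on this assumption.

\begin{prop}\label{prop:all}
For every real Schwartz function $u_0$ with $c\in\frac\pi2+\pi\Z$,
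\[ \limsup_{t\to+\infty}t^{1/3}\|u(t)\|_{L^\infty}=+\infty. \]
\end{prop}

Corollary \ref{cor:pos} and Proposition \ref{prop:all} are proved in Section \ref{sec:8}.

\section{Preliminary estimates}\label{sec:3}

We use the following classical facts from direct scattering for Schwartz potentials \cite{AKNS74,FT87}. For functions of $(t,x,\lambda)$, a prime denotes $\partial_\lambda$. Let
\[ \theta=\lambda x+4\lambda^3t,\qquad M=(m_-,m_+),\qquad \Psi=(\Psi_-,\Psi_+)=Me^{-i\theta\sigma_3}, \]
and let $M^0=(m_-^0,m_+^0)$ be the value of $M$ at $(t,x)=(0,0)$.

\begin{itemize}
\item $M$ is holomorphic in $\C_+$ and smooth on $\overline{\C_+}$. For fixed $(t,x)$, it has an asymptotic expansion $\mathrm{Id}+\sum_{l\ge1}M_l\lambda^{-l}$ in $\overline{\C_+}$, which can be differentiated. In particular, $m_{-,2}=u/(2i\lambda)+O(\lambda^{-2})$ and
\begin{equation}\label{eq:expansion}
M\sigma_3M^{-1}=\sigma_3-\frac{u}{\lambda}\sigma_2-\frac{u^2\sigma_3+\partial_xu\,\sigma_1}{2\lambda^2}+O(\lambda^{-3}).
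\end{equation}
\item One has $0<|m_\pm|\le1$, with $|m_\pm|=1$ for real $\lambda$. (Indeed, $\partial_x|m_-|^2=-4\Im\lambda\,|m_{-,2}|^2$, and similarly for $m_+$.)
\item Let $m_+^\sharp(\lambda)=\big(\overline{m_{+,2}(\bar\lambda)},-\overline{m_{+,1}(\bar\lambda)}\big)^T$ for $\Im\lambda\le0$. There is a Schwartz function $b$, independent of $(t,x)$, with $b(0)=-\sin c$ and
\begin{equation}\label{eq:jump}
m_-=a\,m_+^\sharp+b\,e^{2i\theta}m_+\quad\text{on }\R.
\end{equation}
\item $\Psi$ solves both \eqref{eq:ZS} and
\[ \partial_t\psi=i\big(-(4\lambda^3-2\lambda u^2)\sigma_3+(4\lambda^2u-\partial_x^2u-2u^3)\sigma_2+2\lambda\partial_xu\,\sigma_1\big)\psi. \]
\end{itemize}

Let $\Phi(t,x,\lambda)$ be the fundamental matrix of these two equations with $\Phi(0,0,\lambda)=\mathrm{Id}$. It is entire in $\lambda$, has determinant $1$, and is unitary for real $\lambda$. Hence $|\Phi(\lambda)|=|\Phi(\lambda)^{-1}|=|\Phi(\bar\lambda)|\ge1$. We have $\Psi=\Phi M^0$, and Cramer's rule gives
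\begin{equation}\label{eq:cramer}
a\,\Phi w=\det(w,m_+^0)\,\Psi_-+\det(m_-^0,w)\,\Psi_+\qquad\text{for all } w\in\C^2.
\end{equation}

\begin{lem}[Bernstein inequality]\label{lem:bern}
Let $\xi\in\R$, $\rho>0$ and $\mathcal D=\{\lambda\in\C_+:|\lambda-\xi|<2\rho\}$. Set
\[ \mathcal N=1+\sup_{\mathcal D}|\Im\theta|+\frac1{|\mathcal D|}\int_{\mathcal D}\log\frac1{|a|}. \]
Then, with absolute constants,
\[ \log|\Phi(\lambda)|\lesssim\mathcal N\,\frac{|\Im\lambda|}{\rho}\quad\text{for }|\lambda-\xi|\le\frac\rho2,\qquad\text{and}\qquad|\Phi'(\xi)|\lesssim\frac{\mathcal N}\rho. \]
\end{lem}

\begin{proof}
The function $\log|\Phi|$ is subharmonic, nonnegative, invariant under $\lambda\mapsto\bar\lambda$, and zero on $\R$. By \eqref{eq:cramer}, it is at most $\log2+|\Im\theta|-\log|a|$ in $\C_+$. The mean value inequality gives $\log|\Phi|\lesssim\mathcal N$ for $|\lambda-\xi|\le\rho$. The first estimate follows by comparison with the harmonic measure of the half-circle in the half-disc. The second is then Cauchy's inequality on the disc of radius $\rho/(2\mathcal N)$.
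\end{proof}

From now until the end of Section \ref{sec:7}, we assume \eqref{F}. For $\rho\le1$, the mean of $\log(1/|a|)$ on $\mathcal D$ is then $O(1+\log(1/\rho))$. It is $O(1+\nu\log(1/\rho))$ if $\mathcal D$ lies in a small neighborhood of $0$. Taking $\rho=1$, and then $\rho=\e$, we get
\begin{align}
|\Phi'(\xi)|&\lesssim(t+|x|)\jap{\xi}^2&&\text{for all }\xi\in\R,\label{eq:bern1}\\
|\Phi'(\xi)|&\lesssim N/\e&&\text{if $s$ and $\xi/\e$ are bounded.}\label{eq:bern2}
\end{align}

Let $z\in\overline{\C_+}$ be a zero of $a$, of order $\nu_z$. Since $m_+^0(z)\ne0$, there is near $z$ a smooth vector $k(\lambda)$, holomorphic in $\C_+$, with $\det(k,m_+^0)=1$. Then $m_-^0=ak+\beta m_+^0$, where $\beta=\det(k,m_-^0)$ and $\beta(z)\neq0$. In other words,
\begin{equation}\label{eq:local}
M^0=K\begin{pmatrix}a&0\\ \beta&1\end{pmatrix}\quad\text{with }K=(k,m_+^0),\qquad\text{and}\qquad a\,\Phi k=\Psi_--\beta\Psi_+.
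\end{equation}

\begin{lem}[Behavior at an eigenvalue]\label{lem:eig}
Let $x\in\Omega_t$. At $\lambda=\lambda_j$ one has $|\Phi k|\,|\Psi_+|\lesssim1$. If $x>v_jt$, the derivatives of $m_-$ of order $l<\nu_j$ at $\lambda_j$ are $O(1/t)$. If $x<v_jt$, the same holds for $m_+$.
\end{lem}

\begin{proof}
Let $T=t+|x|$. We have $\Im\theta(\lambda_j)=(x-v_jt)\Im\lambda_j$, so the definition of $\Omega_t$ gives $e^{-2|\Im\theta(\lambda_j)|}\le T^{-\nu_j}$ for large $t$.

Suppose that $x>v_jt$. At $\lambda_j$, the derivatives of $e^{2i\theta}$ of order $l\le\nu_j$ are $O(T^{l-\nu_j})$, and those of $m_\pm$ are bounded by Cauchy's inequality. We differentiate $l$ times at $\lambda_j$ the identity
\[ m_--\beta e^{2i\theta}m_+=a\,e^{i\theta}\Phi k. \]
For $l<\nu_j$ the right-hand side gives $0$, which proves the claim on $m_-$. For $l=\nu_j$ we obtain $|e^{i\theta}\Phi k|\lesssim1$, and we conclude with $|\Psi_+|\le|e^{i\theta}|$.

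If $x<v_jt$, we argue in the same way with $e^{-2i\theta}m_--\beta m_+=ae^{-i\theta}\Phi k$. We conclude with $|\Psi_+|=|\Psi_-/\beta|\lesssim|e^{-i\theta}|$, which holds at $\lambda_j$.
\end{proof}

We also need an elementary form of the WKB method.

\begin{lem}[Exponential growth]\label{lem:wkb}
Let $N_n\to+\infty$, and let $X_n$ be continuous $2\times2$ matrices converging uniformly on $[\tau_0,\tau_1]$ to a smooth traceless matrix $X$, with eigenvalues $\pm\mu$, $\Re\mu\ge0$. Let $Z_n$ be the fundamental matrix of $\psi'=N_nX_n\psi$ with $Z_n(\tau_0)=\mathrm{Id}$. Then
\[ \limsup_n\frac1{N_n}\log|Z_n(\tau_1)|\le\int_{\tau_0}^{\tau_1}\Re\mu. \]
If $\Re\mu>0$ on $[\tau_0,\tau_1]$, the limit exists and equals the right-hand side. In that case, for large $n$, all solutions satisfy $\int_{\tau_0}^{\tau_1}|\psi|^2\lesssim|\psi(\tau_0)|^2+|\psi(\tau_1)|^2$.
\end{lem}

\begin{proof}
Fix $\delta>0$. For each $\tau$ there is a Hermitian product for which $\Re\langle X(\tau)w,w\rangle\le(\Re\mu(\tau)+\delta)\langle w,w\rangle$. For large $n$, the same holds for $X_n$ near $\tau$, with $2\delta$ in place of $\delta$. We cover the interval by finitely many such neighborhoods and apply Gronwall's lemma on each. The changes of norm cost a factor independent of $n$, and the upper bound follows.

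If $\Re\mu>0$, let $w=(w_1,w_2)$ be the coordinates of $\psi$ in a smooth eigenbasis of $X$. Then $Q=|w_1|^2-|w_2|^2$ satisfies $Q'=2N_n(\Re\mu+o(1))|w|^2$. Integrating this gives the last claim. Starting from $w(\tau_0)=e_1$ and using $|w|^2\ge Q$ gives the lower bound on $|Z_n(\tau_1)|$.
\end{proof}

\section{The scaling operator on the spectral side}\label{sec:4}

By Hermite interpolation, we fix a rational function $q$, with no pole except at $-i$, such that $q=O(\lambda^{-2})$ at infinity and
\[ \beta'+2q\beta=O((\lambda-z)^{\nu_z})\quad\text{at every zero $z\in\overline{\C_+}$ of $a$.} \]
We define the traceless matrix
\begin{equation}\label{eq:defA}
\cA=\Psi'\Psi^{-1}-\frac{a'}{2a}\mathrm{Id}+q\,\Psi\sigma_3\Psi^{-1},
\end{equation}
and we let $\cA^0$ be its value at $(t,x)=(0,0)$. From $\Psi=\Phi M^0$ and \eqref{eq:ZS},
\begin{equation}\label{eq:Aevol}
\cA=\Phi'\Phi^{-1}+\Phi\cA^0\Phi^{-1},\qquad \partial_x\cA=[U,\cA]-i\sigma_3.
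\end{equation}
Near a zero $z$ of $a$, \eqref{eq:local} gives
\[ \cA^0=K'K^{-1}+K\left(\Big(\frac{a'}{2a}+q\Big)\sigma_3+\frac{\beta'+2q\beta}{a}\begin{pmatrix}0&0\\1&0\end{pmatrix}\right)K^{-1}. \]
By the choice of $q$, the singularities of $\cA^0$ and $\cA$ are therefore simple poles, whatever the orders of the zeros. The residue of $\cA$ at $z$ is
\[ R_z=\frac{\nu_z}2(\Phi K)\sigma_3(\Phi K)^{-1}\Big|_{\lambda=z}. \]
Since $\Phi K=(\Phi k,\Psi_+)$ has determinant $1$, we have $|R_z|\lesssim|\Phi k||\Psi_+|$. Using unitarity if $z$ is real, and Lemma \ref{lem:eig} otherwise, we get
\begin{equation}\label{eq:res}
|R_z|\lesssim1\quad\text{for }x\in\Omega_t.
\end{equation}

At infinity, $\cA^0$ and its derivative are $O(\lambda^{-2})$. For fixed $(t,x)$, \eqref{eq:expansion} gives $\cA=P+O(\lambda^{-1})$, where
\begin{equation}\label{eq:P}
P=-i(12t\lambda^2+x-6tu^2)\sigma_3+12it\lambda u\,\sigma_2+6it\,\partial_xu\,\sigma_1.
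\end{equation}
The link with the scaling operator is the identity
\begin{equation}\label{eq:PI}
\partial_xP-[U,P]+i\sigma_3=-2i(\mathcal Iu)\sigma_1.
\end{equation}

Let $\mathcal Z$ be the set of real zeros of $a$, and let $d(\lambda)=\min(1,\operatorname{dist}(\lambda,\mathcal Z))$.

\begin{prop}[Polynomial approximation]\label{prop:AP}
There is $\eta_0>0$ such that, for $x\in\Omega_t$ and $0\le\Im\lambda\le\eta_0$,
\begin{equation}\label{eq:AP1}
|\cA-P|\lesssim\frac{\log(t+|x|)}{d(\lambda)}.
\end{equation}
Moreover, uniformly for $x\in\Omega_t$ with $s$ bounded and for $\lambda/\e$ in a compact subset of $\C_+$,
\begin{equation}\label{eq:AP2}
|\cA-P|=o(N/\e).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1. A Cauchy formula.} Let $\mathcal Cf(\lambda)=\frac1{2\pi i}\int_\R\frac{f(\xi)}{\xi-\lambda}d\xi$. Suppose that $\|f\|_{L^1}+\|f\|_{L^\infty}\lesssim1$ and that $f$ has Lipschitz constant $O(T)$, with $T\ge2$. Then $\mathcal Cf$ is continuous on $\overline{\C_+}$ and bounded by $O(\log T)$. If $f$ is Hermitian, then $\mathcal Cf+(\mathcal Cf)^*=f$ on $\R$.

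Since $\Phi$ is unitary on $\R$, \eqref{eq:Aevol} gives there
\[ \cA+\cA^*=\Phi\big(\cA^0+(\cA^0)^*\big)\Phi^{-1}. \]
With a partition of unity, write $\cA^0+(\cA^0)^*=h_\infty+\sum_{z\in\mathcal Z}h_z/(\xi-z)$. Here the $h$'s are smooth and Hermitian, $h_z$ has compact support, and $h_\infty,h_\infty'=O(\jap\xi^{-2})$. Set $F_z=\mathcal C(\Phi h_z\Phi^{-1})$ for $z\in\mathcal Z\cup\{\infty\}$. By \eqref{eq:bern1},
\begin{equation}\label{eq:Fz}
|F_z|\lesssim\log(t+|x|)\quad\text{on }\overline{\C_+}.
\end{equation}
We claim that
\begin{equation}\label{eq:rep}
\cA=P+\sum_j\Big(\frac{R_{\lambda_j}}{\lambda-\lambda_j}-\frac{R_{\lambda_j}^*}{\lambda-\bar\lambda_j}\Big)+F_\infty+\sum_{z\in\mathcal Z}\frac{F_z(\lambda)-F_z(z)+R_z}{\lambda-z}.
\end{equation}
Indeed, subtract from $\cA$ the first three terms on the right and $\sum_{z\in\mathcal Z}F_z(\lambda)/(\lambda-z)$. The difference is holomorphic in $\C_+$, anti-Hermitian on $\R\setminus\mathcal Z$, and $O(|\lambda-z|^{-1})$ near $z\in\mathcal Z$. It is bounded near infinity and tends to $0$ along $i\R_+$. By Schwarz reflection, it is a sum of simple poles at the points $z\in\mathcal Z$, and its residues are $R_z-F_z(z)$. This proves \eqref{eq:rep}.

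Estimate \eqref{eq:AP1} now follows from \eqref{eq:res} and \eqref{eq:Fz}.

\emph{Step 2. The scale $\e$.} If $\nu=0$, then $d\gtrsim1$ near $0$, and \eqref{eq:AP2} follows from \eqref{eq:AP1}. Let $\nu\ge1$. All the terms of $\cA-P$ in \eqref{eq:rep} are $O(\log t)$, except the one with $z=0$. With $f=\Phi h_0\Phi^{-1}$, we have
\[ F_0(\lambda)-F_0(0)=-\frac{f(0)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int f(\xi)\Big(\frac1{\xi-\lambda}-\frac1\xi\Big)d\xi. \]
For $|\xi|\ge\e$ the kernel is $O(\e/\xi^2)$, and for $|\xi|\le\e$ one has $|\xi-\lambda|\gtrsim\e$. The corresponding integrals are $O(1)$. There remains $\mathrm{p.v.}\int_{|\xi|\le\e}f(\xi)\,d\xi/\xi$. This is $O(\log N)$, because $f$ is bounded and has Lipschitz constant $O(N/\e)$ on $[-\e,\e]$ by \eqref{eq:bern2}. Hence $|\cA-P|\lesssim\log t+\e^{-1}\log N=o(N/\e)$.
\end{proof}

\section{Decay estimates}\label{sec:5}

\begin{prop}[Central and left regions]\label{prop:left}
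Let $x\in\Omega_t$. If $s$ is bounded, then $|u|\lesssim\e$ and $|\partial_xu|\lesssim\e^2$. If $s\le-1$, then
\[ |u(t,x)|\lesssim\e|s|^{-1/4}+(t^{-1}\log t)^{1/2}. \]
\end{prop}

\begin{proof}
For real $\xi$, the three coefficients in \eqref{eq:P} are purely imaginary, so each is bounded by $|P(\xi)|$. Since $|\cA^0(\xi)|\lesssim1/d(\xi)$, \eqref{eq:Aevol} and \eqref{eq:AP1} give
\begin{equation}\label{eq:key}
t|\xi u|+t|\partial_xu|\lesssim|\Phi'(\xi)|+\frac{\log(t+|x|)}{d(\xi)}\qquad\text{for all }\xi\in\R\setminus\mathcal Z.
\end{equation}
If $s$ is bounded, take $\xi=\e$. By \eqref{eq:bern2}, the right-hand side is $O(N/\e)=O(t\e^2)$, which proves the first claim.

Now let $s\le-1$, and let $\xi_0=\frac\e2|s|^{1/2}$, so that $\theta'(\xi_0)=0$. If $\rho\lesssim\xi_0$ and $|\lambda-\xi_0|\le3\rho$, then $|\Im\theta(\lambda)|\lesssim t\xi_0\rho^2$. Fix $\delta>0$ small.

If $\xi_0\le\delta$, we take $\xi=\xi_0$ and $\rho=\e|s|^{-1/4}$ in Lemma \ref{lem:bern}. Then $\mathcal N\lesssim N$, and the right-hand side of \eqref{eq:key} is $O(N/\rho)$. Hence $|u|\lesssim N/(t\xi_0\rho)\lesssim\e|s|^{-1/4}$.

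If $\xi_0>\delta$, we take $\rho^2=\log(t+|x|)/(t\xi_0)$, and we choose $\xi\in[\xi_0,\xi_0+\rho]$ with $d(\xi)\gtrsim\rho$. Then $\mathcal N\lesssim\log(t+|x|)$, and \eqref{eq:key} gives $|u|\lesssim\rho\lesssim(t^{-1}\log t)^{1/2}$.
\end{proof}

On the right we use the reflection coefficient $r=b/a$. Let $r_0$ be the sum of its principal parts at the points of $\mathcal Z$. Then $r-r_0$ is smooth, and its derivative of order $l$ is $O(\jap\xi^{-l-1})$. Let $\chi$ be a function whose Fourier transform is smooth, compactly supported, and equal to $1$ near $0$. We split
\[ r=r_1+r_2,\qquad r_1=r_0+(r-r_0)*\big(\e^{-1}\chi(\cdot/\e)\big). \]
Then $r_2$ is a Schwartz function with $\|r_2\|_{L^1}\lesssim\e^5$, and $r_1$ is meromorphic in $\C$, with poles in $\mathcal Z$ only. From $a(\lambda)\sim\alpha(-i\lambda)^\nu$ and $b(0)=-\sin c$, we get
\begin{equation}\label{eq:r1}
\e^\nu r_1\Big(\frac{\e\zeta}2\Big)\to-\frac{\sin c}\alpha\Big(\frac{2i}\zeta\Big)^\nu\quad\text{locally uniformly for }\zeta\in\C_+.
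\end{equation}
On each line $\Im\zeta=\gamma>0$, the left-hand side is bounded by a fixed polynomial in $|\zeta|$. (The poles other than $0$ contribute negative powers of $\e$ only where $|\zeta|\gtrsim1/\e$.) Note also that
\begin{equation}\label{eq:theta}
\theta\Big(\frac{\e\zeta}2\Big)=N\Big(s\zeta+\frac{\zeta^3}3\Big).
\end{equation}
Finally, set
\[ B(\lambda)=\prod_{j:\ v_jt>x}\Big(\frac{\lambda-\lambda_j}{\lambda-\bar\lambda_j}\Big)^{\nu_j}. \]
The symmetry $\lambda\mapsto-\bar\lambda$ shows that $B(0)=\pm1$.

\begin{prop}[Right region]\label{prop:right}
Fix $\gamma\ge1$. Let $\Gamma$ be the line $\Im\lambda=\gamma\e/2$, and let $I=\int_\Gamma|r_1e^{2i\theta}||d\lambda|$. For large $t$ and $x\in\Omega_t$, one has $|u(t,x)|\lesssim I+t^{-1}$ and
\begin{equation}\label{eq:right}
u(t,x)=-\frac1\pi\int_\Gamma B^2r_1e^{2i\theta}\,d\lambda+O\Big(\frac{I^2}\e+\frac{1+I}t\Big).
\end{equation}
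The implicit constants do not depend on $\gamma$.
\end{prop}

\begin{proof}
For large $t$, all the eigenvalues lie above $\Gamma$. Define
\[ W=\begin{cases}Bm_-/a&\text{above }\Gamma,\\ B(m_-/a-r_1e^{2i\theta}m_+)&\text{between $\R$ and }\Gamma,\\ Bm_+^\sharp&\text{below }\R.\end{cases} \]
By \eqref{eq:jump}, the boundary value on $\R$ of the second expression is $B(m_+^\sharp+r_2e^{2i\theta}m_+)$. In particular, its poles on $\mathcal Z$ cancel. The remaining poles of $W$ are the $\lambda_j$ with $v_jt<x$ and the $\bar\lambda_j$ with $v_jt>x$. By Lemma \ref{lem:eig}, the sum $\Pi$ of the principal parts of $W$ has coefficients $O(1/t)$. Since $W$ is bounded near infinity and $W(i\eta)\to e_1$ as $\eta\to+\infty$, Liouville's theorem gives
\begin{equation}\label{eq:W}
W(\lambda)=e_1+\frac1{2\pi i}\int_\Gamma\frac{Br_1e^{2i\theta}m_+}{z-\lambda}\,dz+\frac1{2\pi i}\int_\R\frac{Br_2e^{2i\theta}m_+}{z-\lambda}\,dz+\Pi(\lambda).
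\end{equation}
As $\lambda\to i\infty$, $\lambda W_2(\lambda)\to u/(2i)$. Hence
\[ u=-\frac1\pi\int_\Gamma Br_1e^{2i\theta}m_{+,2}\,d\lambda+O(t^{-1}), \]
and the first estimate follows from $|m_+|\le1$. For $\lambda\in\Gamma$, we have $m_{+,2}(\lambda)=B(\lambda)\overline{W_1(\bar\lambda)}$, and \eqref{eq:W} gives $W_1(\bar\lambda)=1+O(I/\e+1/t)$. This proves \eqref{eq:right}.
\end{proof}

\section{Asymptotic behavior off resonance}\label{sec:6}

We first identify the local limits of the solution, both at and off resonance. Given $t_n\to+\infty$ and $x_n\in\R$, let $\e_n,N_n,s_n$ be the corresponding values of \eqref{eq:scales}. We set
\[ \varphi_n(y)=\frac1{\e_n}u\Big(t_n,x_n+\frac y{\e_n}\Big),\qquad \cA_n(y,\zeta)=\frac1{3t_n\e_n^2}\cA\Big(t_n,x_n+\frac y{\e_n},\frac{\e_n\zeta}2\Big), \]
and we denote by $\Omega^n$ the set $\Omega_{t_n}$ in the variable $y$. The same rescaling turns $P$ into
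\begin{equation}\label{eq:Pn}
P_n=-i\Big(\zeta^2+s_n+\frac y{2N_n}-2\varphi_n^2\Big)\sigma_3+2i\zeta\varphi_n\sigma_2+2i\varphi_n'\sigma_1.
\end{equation}
Assume that $s_n\to s\in\R$. By Propositions \ref{prop:AP} and \ref{prop:left}, for bounded $y\in\Omega^n$,
\begin{equation}\label{eq:AnPn}
|\varphi_n|+|\varphi_n'|\lesssim1,\qquad \cA_n-P_n\to0\ \text{ locally uniformly in }\zeta\in\C_+,
\end{equation}
and both statements are uniform in $y$.

\begin{lem}[Local limits]\label{lem:ode}
Along a subsequence, $(\varphi_n,\varphi_n')-(\varphi,\varphi')\to0$ uniformly on bounded parts of $\Omega^n$, where $\varphi$ is a solution on $\R$ of
\[ \varphi''+2\varphi^3=(s+y)\varphi\quad\text{if }\nu=0,\qquad\qquad\varphi''+2\varphi^3=s\varphi\quad\text{if }\nu\ge1. \]
\end{lem}

\begin{proof}
By \eqref{eq:Aevol},
\begin{equation}\label{eq:Any}
\partial_y\cA_n=\Big[-\frac{i\zeta}2\sigma_3+i\varphi_n\sigma_2,\cA_n\Big]-\frac i{2N_n}\sigma_3.
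\end{equation}
Let $w_n$ be the coefficient of $2i\sigma_1$ in $\cA_n(y,i)$. We insert \eqref{eq:AnPn} in the right-hand side of \eqref{eq:Any}. The computation which gives \eqref{eq:PI} shows that, on bounded parts of $\Omega^n$,
\[ \varphi_n'=w_n+o(1),\qquad w_n'=\Big(s_n+\frac y{2N_n}\Big)\varphi_n-2\varphi_n^3+o(1). \]
If no $v_j$ vanishes, then $\Omega^n$ contains any bounded interval for large $n$, and we conclude by Gronwall's lemma.

Otherwise, $\Omega^n$ may have one gap $(y_1,y_2)$ at bounded distance, of length $O(\e_n\log t_n)=o(1)$. It suffices to show that $\varphi_n$ and $\varphi_n'$ change by $o(1)$ across it. Let $O(y)=\exp(i\sigma_2\int_{y_1}^y\varphi_n)$, which is a rotation. For fixed $\zeta$, $O^{-1}\cA_nO$ solves a linear equation with bounded coefficients. Therefore, by \eqref{eq:AnPn},
\[ P_n(y_2,\zeta)-O(y_2)P_n(y_1,\zeta)O(y_2)^{-1}\to0\quad\text{for every }\zeta\in\C_+. \]
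The coefficients of these polynomials thus tend to $0$. The coefficient of $\zeta^2$ shows that $O(y_2)=\pm\mathrm{Id}+o(1)$. Hence $P_n(y_2,\cdot)-P_n(y_1,\cdot)\to0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Here $\nu=0$, $\alpha=\cos c$ and $2N=1$. Take $x_n=0$, so that $y$ coincides with the variable $s$. By Lemma \ref{lem:ode}, every limit $V$ of $\varphi_n$ solves $V''+2V^3=sV$ on $\R$.

Fix $s\ge1$, and apply Proposition \ref{prop:right} with $\gamma=\sqrt s$. By \eqref{eq:r1}, \eqref{eq:theta} and dominated convergence,
\[ -\frac1{\pi\e}\int_\Gamma B^2r_1e^{2i\theta}d\lambda\to\frac{\tan c}{2\pi}\int_{\Im\zeta=\sqrt s}e^{i(s\zeta+\zeta^3/3)}d\zeta=\tan c\,\Ai(s), \]
and $\lim I/\e\lesssim s^{-1/4}e^{-\frac23s^{3/2}}\lesssim\Ai(s)$. Thus $V=\tan c\,\Ai+O(\Ai^2)$ as $s\to+\infty$. This behavior determines the solution, through the usual Volterra equation at $+\infty$. So $V=V_{\tan c}$, and the convergence claimed in the theorem holds for bounded $s$.

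For $s\ge1$, Proposition \ref{prop:right} with $\gamma=1$ gives $|u|\lesssim\e e^{-s}+t^{-1}$. For $s\le-1$, Proposition \ref{prop:left} gives $|u|\lesssim\e|s|^{-1/4}+o(\e)$. Passing to the limit in these bounds shows that $V$ tends to $0$ at $\pm\infty$. The convergence is therefore uniform on $\Omega_t$.
\end{proof}

\section{Asymptotic behavior at resonance}\label{sec:7}

In this section $\nu\ge1$, so that $N\to+\infty$. The next statement is the main step in the proof of Theorem \ref{th2}.

\begin{prop}[Selection of the energy]\label{prop:energy}
In Lemma \ref{lem:ode}, one has $(\varphi')^2+\varphi^4-s\varphi^2=E(s)$.
\end{prop}

\begin{proof}
Let $E$ be the constant value of the left-hand side. Moving $x_n$ by $o(1/\e_n)$ if necessary, we may assume that $x_n\in\Omega_{t_n}$. All functions below are evaluated at $(t_n,x_n,\e_n\zeta/2)$.

\emph{Step 1. Limits at the exponential scale.} By \eqref{eq:Pn} and \eqref{eq:AnPn}, $\cA_n(0,\cdot)$ converges locally uniformly in $\C_+$ to a polynomial $P_\infty$. This polynomial is traceless, anti-Hermitian on $\R$, and
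\[ \det P_\infty(\zeta)=(\zeta^2+s)^2+4E. \]
On compact subsets of $\C_+$, the functions $\e_na'/a$, $\e_nq$ and $\e_n\cA^0$ are bounded. So \eqref{eq:defA} and \eqref{eq:Aevol} give
\begin{equation}\label{eq:zetaode}
\partial_\zeta\Psi_\pm=N_n(P_\infty+o(1))\Psi_\pm,\qquad\partial_\zeta\Phi=N_n(P_\infty+o(1))\Phi+\Phi\,O(1).
\end{equation}
The functions $N_n^{-1}\log|\Psi_\pm|$ and $N_n^{-1}\log|\Phi|$ are thus locally equi-Lipschitz. The choice of $\e$ was made so that
\[ -\frac1{N_n}\log|a|\to\frac43\quad\text{locally uniformly in }\C_+. \]
Since $|a|\le|m_-||m_+|$ and $|m_\pm|\le1$, we may extract a subsequence such that, locally uniformly,
\[ -\frac1{N_n}\log|m_\pm|\to f_\pm,\qquad\frac1{N_n}\log|\Phi|\to g. \]
The functions $f_\pm$ are continuous and superharmonic, and
\begin{equation}\label{eq:fpm}
f_\pm\ge0,\qquad f_-+f_+\le\tfrac43.
\end{equation}
By Lemma \ref{lem:bern}, $g(\zeta)\to0$ as $\zeta$ approaches a point of $\R$.

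Let $\vartheta(\zeta)=\Im(s\zeta+\zeta^3/3)$. Then $N_n^{-1}\log|\Psi_\mp|\to\pm\vartheta-f_\mp$. Where $|\vartheta|>\frac23$, these two limits are different, by \eqref{eq:fpm}, and one of the two terms in \eqref{eq:cramer} dominates. As $|m^0_\pm|\to1$, we obtain
\begin{equation}\label{eq:g}
g=\tfrac43+\vartheta-f_-\quad\text{where }\vartheta>\tfrac23,\qquad\qquad g=\tfrac43-\vartheta-f_+\quad\text{where }\vartheta<-\tfrac23.
\end{equation}

On the other hand, we can estimate $g$ along vertical lines. The last term in \eqref{eq:zetaode} only multiplies $\Phi$ on the right by a bounded matrix with bounded inverse. The eigenvalues of $iP_\infty$ are $\pm\sqrt{\det P_\infty}$. We apply Lemma \ref{lem:wkb} on the segment from $\xi+i\delta$ to $\xi+i\eta$, and we let $\delta\to0$. This gives
\begin{equation}\label{eq:gwkb}
g(\xi+i\eta)\le\int_0^\eta\big|\Re\sqrt{\det P_\infty(\xi+i\tau)}\big|\,d\tau,
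\end{equation}
with equality if the integrand does not vanish.

\emph{Step 2. $E\ge0$.} Suppose that $E<0$. Since $\det P_\infty\ge0$ on $\R$, we must have $s>0$. On the line $\zeta=\xi+i\sqrt s$,
\[ \det P_\infty=\xi^2(\xi+2i\sqrt s)^2+4E. \]
This number has imaginary part $4\sqrt s\,\xi^3$, and it is negative at $\xi=0$. So it never belongs to $[0,+\infty)$, and the eigenvalues of $P_\infty$ have nonzero real parts on this line. We apply the last claim of Lemma \ref{lem:wkb} to $\Psi_+$. It shows that the maximum of $-\vartheta-f_+$ on any segment of the line is attained at an endpoint. But this function tends to $-\infty$ at both ends of the line, a contradiction.

\emph{Step 3. $\liminf_{\eta\to+\infty}f_+(i\eta)=0$.} Let $\xi>0$ be large, and let $\zeta_1=1+i/2$. On the segment from $\xi$ to $\xi\zeta_1$, we have $\sqrt{\det P_\infty}=\zeta^2+s+O(\xi^{-2})$ and $\Re(\zeta^2+s)>0$. By \eqref{eq:gwkb},
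\[ g(\xi\zeta_1)\le\vartheta(\xi\zeta_1)+O(\xi^{-1}). \]
Since $\vartheta(\xi\zeta_1)>\frac23$, \eqref{eq:fpm} and \eqref{eq:g} give
\[ f_+(\xi\zeta_1)\le\tfrac43-f_-(\xi\zeta_1)=(g-\vartheta)(\xi\zeta_1)\lesssim\xi^{-1}. \]
Suppose that $f_+(i\eta)\ge\delta>0$ for all large $\eta$. Let $\omega$ be the harmonic measure of the slit $i[1,+\infty)$ in $\C_+\setminus i[1,+\infty)$. As $f_+$ is nonnegative and superharmonic, $f_+(\xi\zeta_1)\ge\delta\,\omega(\zeta_1)>0$ for all large $\xi$. This contradicts the previous bound.

\emph{Step 4. Conclusion.} On the imaginary axis,
\[ \det P_\infty(i\tau)=(\tau^2-s)^2+4E,\qquad-\vartheta(i\eta)=\int_0^\eta(\tau^2-s)\,d\tau. \]
For large $\eta$, \eqref{eq:g} and \eqref{eq:gwkb} therefore give
\[ \frac43-f_+(i\eta)\le\int_0^\eta\Big(\sqrt{(\tau^2-s)^2+4E}-(\tau^2-s)\Big)d\tau, \]
with equality if $E>0$. We let $\eta\to+\infty$ along a sequence given by Step 3.

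If $E>0$, we get $J(s,E)=\frac43$. Then $J(s,0)<\frac43$, so $s<1$ and $E=E(s)$. If $E=0$, we get $J(s,0)\ge\frac43$, so $s\ge1$ and $E(s)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Proof of} (2). Consider any sequence $(t_n,x_n)$ with $t_n\to+\infty$ and $s_n\to s<1$. By Lemma \ref{lem:ode} and Proposition \ref{prop:energy}, a subsequence of $\varphi_n$ converges to a translate of $\Theta_s$. As $\Theta_s$ depends continuously on $s$, the claim follows by compactness.

\emph{Proof of} (3). Let $x=x_*(t)+y/\e$, with $y$ fixed. Then $2Ns=\e x$, and the definition of $x_*$ gives $s=1+O(N^{-1}\log N)$. We use Proposition \ref{prop:right} with $\gamma=1$. For $\zeta=\xi+i$, \eqref{eq:theta} reads
\[ 2i\theta=\frac{2N}3-\e x-2N\xi^2+2iN\Big((s-1)\xi+\frac{\xi^3}3\Big). \]
The last term tends to $0$ for $\xi=O(N^{-1/2})$. By \eqref{eq:r1} and Laplace's method,
\[ -\frac1{\pi\e}\int_\Gamma B^2r_1e^{2i\theta}d\lambda=(1+o(1))\,\frac{\sin c}{\alpha}\Big(\frac2\e\Big)^\nu\frac{e^{2N/3-\e x}}{2\sqrt{2\pi N}}=(2+o(1))\,\kappa e^{-y}. \]
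The last equality is the definition of $x_*$. In the same way, $I\lesssim\e e^{-y}$. This bound is uniform in $y$, because $|e^{2i\lambda x}|=e^{-\e x}$ on $\Gamma$.

Now apply Lemma \ref{lem:ode} with $x_n=x_*(t_n)$. Every limit solves $\varphi''+2\varphi^3=\varphi$. By \eqref{eq:right}, it satisfies $\varphi(y)=2\kappa e^{-y}+O(e^{-2y})$ as $y\to+\infty$. Hence $\varphi=\kappa\sech$. This proves (3) for bounded $y$, and the estimate $|u|\lesssim\e e^{-y}+t^{-1}$ takes care of large $y$.

\emph{Proof of} (1). The lower bound follows from (3). For the upper bound, we first check that $A(s)<1$ for $s<1$. We have $E(s)=A^2(A^2-s)$ and $s<A^2$. Keep $A$ fixed and put $E=A^2(A^2-s)$ in \eqref{eq:J}. If $\mu$ denotes the square root there, the derivative of the integrand in $s$ is
\[ 1-\frac{\eta^2-s+2A^2}{\mu}=1-\frac{\sqrt{\mu^2+4A^2\eta^2}}{\mu}<0. \]
Therefore $\frac43=J(s,E(s))>J(A^2,0)=\frac43A^3$.

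Now take $t_n\to+\infty$ and $x_n\in\Omega_{t_n}$, with $s_n\to s\in[-\infty,+\infty]$. If $s=-\infty$, then $\varphi_n(0)\to0$ by Proposition \ref{prop:left}. If $s>1$, then $\varphi_n(0)\to0$ by (3). If $-\infty<s\le1$, every limit satisfies $\varphi^4-s\varphi^2\le E(s)$, by Proposition \ref{prop:energy}. This gives $|\varphi|\le A(s)$ if $s<1$, and $|\varphi|\le1$ if $s=1$. In all cases, $\limsup_n|\varphi_n(0)|\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:train}]
As $s\to1^-$, one has $E(s)\to0$ and $A(s)\to1$. So $\Theta_s\to\sech$ locally uniformly, and the period of $\Theta_s$ tends to $+\infty$. Moreover, $\Theta_s$ changes sign under translation by a half-period. We apply Theorem \ref{th2}(2) with $s=s(t)\to1^-$ and $L=L(t)\to+\infty$ slowly enough. The points $x_j(t)$ are then given by $n$ consecutive extrema of $\Theta_{s(t)}(\cdot-y_0)$.
\end{proof}

\section{Nonnegative data and zeros of infinite order}\label{sec:8}

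In this section we do not assume \eqref{F}. By \eqref{eq:ZS}, the ratio $w=m_{-,2}/m_{-,1}$ satisfies
\begin{equation}\label{eq:ricc}
\partial_xw=2i\lambda w-u(1+w^2),\qquad w(-\infty)=0.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
The absence of eigenvalues is due to Klaus and Shaw \cite{KS03}. We recall the argument, since it also locates the real zeros. At $t=0$, write $w=e^{i\omega}\tan\tau$ with $\tau\in[0,\frac\pi2]$, and let $p(x)=\int_{-\infty}^xu_0$. Then
\[ \partial_x\tau=-\Im\lambda\,\sin2\tau-u_0\cos\omega\le u_0. \]
If $a(\lambda)=0$, then $m_-$ is parallel to $m_+$, so $\tau\to\frac\pi2$ as $x\to+\infty$. This forces $c=\frac\pi2$, $\tau=p$, $\Im\lambda=0$, and $\omega=\pi$ wherever $u_0>0$. On an interval where $u_0>0$, the function $w$ is then real and nonzero, and \eqref{eq:ricc} gives $\lambda=0$.

It remains to compute $a'(0)$ when $c=\frac\pi2$. Let $\psi_\mp=m_\mp e^{\mp i\lambda x}$. At $\lambda=0$, we have $\psi_-=(\cos p,-\sin p)^T=-\psi_+$, and
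\[ \partial_x\det(\psi_-',\psi_+)=\det(-i\sigma_3\psi_-,\psi_+)=-i\sin2p. \]
The determinant on the left tends to $0$ at $-\infty$ and to $a'(0)$ at $+\infty$. Hence $a'(0)=-i\int\sin2p$. As $0\le2p\le\pi$, this integral is positive. So $\nu=1$ and $\alpha=\int\sin2p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
Suppose that $\|u(t)\|_{L^\infty}\le\frac12\Im\lambda$. By \eqref{eq:ricc}, $|w|$ cannot reach $\frac12$, and the same is true of $|m_{+,1}/m_{+,2}|$. Hence
\begin{equation}\label{eq:transv}
|m_-||m_+|\le2|a(\lambda)|.
\end{equation}
In particular, if $a$ has a zero in $\C_+$, then $\|u(t)\|_{L^\infty}$ is bounded from below and we are done. Otherwise, $h=-\log|a|$ is a positive harmonic function on $\C_+$, which tends to $+\infty$ at $0$.

Fix a large constant $\Lambda$. Since $h(i\eta)\to+\infty$ as $\eta\to0^+$, there are arbitrarily small $\eta$ such that $h(i\Lambda\eta)\le2h(i\eta)$. For such an $\eta$, let $\rho=\Lambda\eta$ and define $t$ by $t\rho^3=h(i\eta)$. By the Poisson representation, the mean of $h$ on $\{\lambda\in\C_+:|\lambda|<2\rho\}$ is $O(h(i\rho))$. Lemma \ref{lem:bern}, with $x=\xi=0$, then gives
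\[ \log|\Phi(t,0,i\eta)|\le C\,h(i\eta)/\Lambda \]
for an absolute constant $C$.

Now $|\Psi_\pm|\ge|m_\pm^0|/|\Phi|$, $|\Psi_-||\Psi_+|=|m_-||m_+|$, and $|m_\pm^0(i\eta)|\to1$ as $\eta\to0$. If $\|u(t)\|_{L^\infty}\le\eta/2$, then \eqref{eq:transv} gives $2\log|\Phi(t,0,i\eta)|\ge h(i\eta)-\log4$. This is impossible when $\Lambda>4C$ and $\eta$ is small. Therefore
\[ t^{1/3}\|u(t)\|_{L^\infty}\ge\frac{t^{1/3}\eta}2=\frac{h(i\eta)^{1/3}}{2\Lambda}. \]
Both $t$ and the right-hand side tend to $+\infty$ as $\eta\to0$.
\end{proof}

\end{document}
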